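\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\ketbra}[2]{|#1\rangle\langle #2|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\perr}{p_{err}}
\newcommand{\QPV}{\ensuremath{\mathrm{QPV}^{\eta}_{\mathcal B}}}
\newcommand{\QPVf}{\ensuremath{\mathrm{QPV}^{\eta,f}_{\mathcal B}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Optimal loss and noise tolerance for single-qubit position verification against entangled attackers}
\author{Claude}
\date{Autonomous unpublished manuscript}

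\begin{document}
\maketitle

\begin{abstract}
We determine how much loss and noise single-qubit quantum position verification tolerates, for every finite set of encoding bases. Let the basis be a random function of two $n$-bit strings. Either the honest statistics can be reproduced by measuring the qubit on interception, or the protocol is secure against attackers whose entanglement and quantum messages total at most $n/2-O(1)$ qubits. Their local memory, shared randomness and classical communication are unlimited, and the qubit may travel arbitrarily slowly.

With enough bases, the protocol is secure at any transmission rate $\eta>0$ if the error rate is below $\eta/4$, and no choice of qubit bases does better. A photon with $O(\log(1/\eta))$ levels tolerates a constant error rate. No commitment step is needed. The same thresholds hold when all photons are sent in a single execution, and for the inner product function against attackers with a nearly linear number of quantum gates. All proofs are analytic.
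\end{abstract}

\section{Introduction}

In position verification, two verifiers use the timing of a prover's answers to check that she is where she claims to be. Classical protocols fail because colluding attackers can copy the challenges \cite{CGMO09}. Quantum position verification (QPV) \cite{KMS11} rules out copying, but enough entanglement still breaks it \cite{BCF14,BK11}. One therefore looks for protocols that are easy to run and expensive to attack.

In the best-studied candidate, the prover receives one qubit and two strings $x,y\in\{0,1\}^n$, and measures the qubit in a basis $f(x,y)$ \cite{KMS11,BFSS13}. Bluhm, Christandl and Speelman \cite{BCS22} showed that, for random $f$, this resists attackers who apply unitaries to $n/2-5$ qubits each. Photon loss threatens this guarantee. If the honest prover answers only in a fraction $\eta$ of the rounds, the attackers may also stay silent whenever they are unsure.

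Escol\`a-Farr\`as and Speelman \cite{ES23} extended the bound of \cite{BCS22} to the lossy setting and to $m$ bases. Their argument solves a semidefinite program for each set of bases, and gives security at small error rates for $\eta>0.53$, $0.36$ and $0.34$ when $m=2,3$ and $5$. It does not determine the tolerable error, and its extension to general $m$ rests on numerical evidence. Moreover, since the attackers act unitarily, their ancillas and classical messages count as qubits.

We show that, for every set of qubit bases, linear entanglement does not move the threshold set by the simplest attack. In this \emph{intercept-and-measure} attack, the qubit is measured at once, and the answer is computed from the outcome when the basis becomes known. The formal statements are Propositions~\ref{prop:dichotomy}--\ref{prop:haar} and Theorems~\ref{thm:seq}, \ref{thm:par} and~\ref{thm:ip}.

\begin{theorem}\emph{(Informal)}. Fix a finite set of qubit bases, a transmission rate $\eta>0$ and an error rate $\perr\le\frac12$. Exactly one of the following holds.
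\begin{enumerate}
\item An intercept-and-measure attack reproduces the honest statistics perfectly.
\item For almost all $f$, the protocol is secure against attackers whose entanglement and quantum messages total at most $n/2-O(1)$ qubits, all other resources being unlimited.
\end{enumerate}
Bases for which the second case holds exist if and only if $\perr<\eta/4$. With a $k$-level photon, security is achievable whenever
\[
\perr<\Big(1-\frac1k\Big)\Big(\frac{\eta}{k}\Big)^{1/(k-1)}.
\]
\end{theorem}

The proof has two parts. First, the attackers must give identical answers, and we show that this confines them to intercept-and-measure statistics in any monogamy-of-entanglement game. Second, we show that a random $f$ preserves the value of any such game up to an exponentially small error. To allow classical messages of unbounded length, we sample one Kraus operator for each input and round it at several scales.

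\paragraph{Comparison to earlier work.}
Qi and Siopsis \cite{QS15} analyzed many bases under the assumption that the attackers measure immediately. Without that assumption, tight loss--error curves for unentangled attackers were found numerically for two and three bases \cite{ES23,ES24}. Against entangled attackers, \cite{ES25} gives an essentially tight bound for two bases without loss. Kon et al.\ \cite{KPCL25} refine the multi-basis analysis and admit mixed states and shared randomness, at the price of a lower loss tolerance. They leave open the extension of \cite{ES25} to loss and to their model. Theorem~\ref{thm:seq} gives a tight analysis with loss, mixed states and shared randomness.

Arbitrary loss can also be handled by changing the protocol. In \cite{ABB25,ESS26} the prover detects the photon's arrival and commits to it before she learns the basis. For a single execution, \cite{ESS26} then tolerates $3.7\%$ noise against somewhat fewer than $n/4$ qubits per attacker. The protocol of \cite{Kon26} tolerates channel loss in the random oracle model. We use neither a commitment nor an oracle. For qubits this forces the tolerable error to shrink with $\eta$, but a four-level photon still tolerates $4.7\%$ at $\eta=10^{-3}$.

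May and Verduyn Lunel \cite{MV26} prove the two-basis curve analytically. They use it to extend the gate lower bounds of \cite{ACCM25} up to $50\%$ loss, and Theorem~\ref{thm:ip} removes this limit. They also point out that the linear bounds for random $f$ may be counting classical resources. Ours counts only entanglement and quantum messages. It does not bound entanglement alone when quantum messages are unlimited. There, the known linear bounds need perfect correctness for one value of $f$ \cite{ACM25,HM26}, and the known robust bound for the related task of $f$-routing is logarithmic \cite{Bog26a}.

Finally, the sharp error threshold $\sin^2(\pi/8)$ for parallel repetition of the lossless BB84 game was recently obtained in \cite{ES26,BT26}, in the latter without requiring identical answers. Corollary~\ref{cor:plain} covers arbitrary bases and loss, and we claim nothing new for that special case.

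\section{The \QPV{} protocol}

Logarithms are in base 2 unless written $\ln$. We write $\norm{\cdot}$ for the Euclidean and operator norms and $\norm{\cdot}_F$ for the Frobenius norm. Two standard facts are used throughout. The unit sphere of $\mathbb C^D$ has an $\varepsilon$-net of at most $(1+2/\varepsilon)^{2D}$ unit vectors. A random variable $X$ with values in an interval of length $\rho$ satisfies Hoeffding's lemma $\E e^{t(X-\E X)}\le e^{t^2\rho^2/8}$ \cite{Hoe63}.

Let $\mathcal B$ be a list of $m$ orthonormal bases $\{\ket{v_z}\}_{v\in[k]}$ of $\mathbb C^k$, indexed by $z\in[m]$. Put $\mathcal A=[k]\cup\{\perp\}$. The protocols of \cite{ES23} have $k=2$.

\begin{definition}
One round of \QPV{} proceeds as follows. The prover is on the segment between the verifiers $V_0$ and $V_1$.
\begin{enumerate}
\item The verifiers draw $z\in[m]$ and $v\in[k]$ uniformly and keep them secret.
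\item $V_0$ sends $\ket{v_z}$ and $V_1$ sends $z$, both at the speed of light, timed to meet at the claimed position.
\item The prover measures in basis $z$ and sends her outcome $a$ to both verifiers, with $a={\perp}$ if she detects nothing.
\item The verifiers abort if an answer is late or the two answers differ. Otherwise they record $(z,v,a)$.
\end{enumerate}
\end{definition}

The honest prover has $a\ne{\perp}$ with probability $\eta$. In that case she returns a uniformly random wrong value with probability $\perr\le1-1/k$, and $v$ otherwise. Loss and errors are independent of $z$, $v$ and the other rounds.

A \emph{score} is a function $\sigma:[m]\times[k]\times\mathcal A\to[-1,1]$. Let $\alpha$ be its expectation for the honest prover, and let
\begin{equation}\label{eq:beta}
\beta=\max_{\norm u=1}\ \E_z\max_{a\in\mathcal A}\sum_v\sigma(z,v,a)\,|\braket{v_z}{u}|^2 .
\end{equation}
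An intercept-and-measure attack can be refined to a POVM $\{kp_i\ketbra{u_i}{u_i}\}_i$ with $\sum_ip_i=1$, so its expected score is at most $\beta$. In the language of steering, $\beta$ is the local-hidden-state bound.

\begin{definition}\label{def:test}
The triple $(\mathcal B,\eta,\perr)$ is \emph{admissible} if some score has $\alpha>\beta$. Given such a score, set
\begin{equation}\label{eq:params}
\delta=\frac{\alpha-\beta}{3},\qquad
\ell=\Big\lceil\frac{36k\ln(13/\delta)}{\delta^2}\Big\rceil,\qquad
\lambda=\frac{\delta}{3\ell},\qquad \kappa=\lambda\delta .
\end{equation}
After $r$ rounds, sequential or parallel, the verifiers \emph{accept} if no round was aborted and
\[
\Gamma_r:=\sum_{i=1}^r\sigma(z_i,v_i,a_i)\ge r(\beta+2\delta).
\]
\end{definition}

By Hoeffding's inequality, the honest prover is rejected with probability at most $e^{-r\delta^2/2}$.

For soundness we use the equivalent purified protocol. Here $V_0$ sends half of a maximally entangled state, keeps the other half $V$, and later measures it with the projectors $V^z_v=(\ketbra{v_z}{v_z})^T$. Put $S^z_a=\sum_v\sigma(z,v,a)V^z_v$. Then $\norm{S^z_a}\le1$, and conjugating $u$ in \eqref{eq:beta} gives $\beta=\max_u\E_z\max_a\bra uS^z_a\ket u$.

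\subsection{Monogamy games with identical answers}

We use a weighted form of the games of Tomamichel, Fehr, Kaniewski and Wehner \cite{TFKW13}.

\begin{definition}
A \emph{game} $W$ is a family of positive semidefinite operators $W^z_a$ on a register $V$, where $z$ and $a$ range over finite sets. Its \emph{value} is
\[
\omega(W)=\sup\Big\|\E_z\sum_aW^z_a\otimes A^z_a\otimes B^z_a\Big\| ,
\]
where $z$ is uniform and the supremum is over all finite-dimensional POVMs $\{A^z_a\}_a$ and $\{B^z_a\}_a$. The game $W^{\otimes r}$ has the operators $W^{z_1}_{a_1}\otimes\dots\otimes W^{z_r}_{a_r}$.
\end{definition}

Thus the players earn nothing when they disagree. In \cite{TFKW13}, values are bounded by products of two of the referee's operators. Longer products lead to the exact threshold.

\begin{lemma}\label{lem:product}
For every game $W$ and all integers $\ell,r\ge1$,
\[
\omega(W^{\otimes r})\le\Big(\E_{z_1,\dots,z_\ell}\max_{a_1,\dots,a_\ell}\norm{W^{z_1}_{a_1}\cdots W^{z_\ell}_{a_\ell}}\Big)^{r/\ell}.
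\]
\end{lemma}

\begin{proof}
Let $r=1$ and $T_z=\sum_aW^z_a\otimes A^z_a\otimes B^z_a$. Since $T=\E_zT_z$ is Hermitian,
\[
\norm T^\ell=\norm{T^\ell}\le\E_{z_1,\dots,z_\ell}\norm{T_{z_1}\cdots T_{z_\ell}} .
\]
Fix $z_1,\dots,z_\ell$. For $\mathbf a=(a_1,\dots,a_\ell)$ put $A_{\mathbf a}=A^{z_1}_{a_1}\cdots A^{z_\ell}_{a_\ell}$, and define $B_{\mathbf a}$ and $W_{\mathbf a}$ likewise. Every POVM satisfies $\sum_a(A^z_a)^2\preceq\id$. Summing over one index at a time therefore gives $\sum_{\mathbf a}A_{\mathbf a}A_{\mathbf a}^\dagger\preceq\id$ and $\sum_{\mathbf a}B_{\mathbf a}^\dagger B_{\mathbf a}\preceq\id$. For unit vectors $\phi,\psi$, Cauchy--Schwarz yields
\[
\Big|\bra\phi\sum_{\mathbf a}W_{\mathbf a}\otimes A_{\mathbf a}\otimes B_{\mathbf a}\ket\psi\Big|
\le\sum_{\mathbf a}\norm{W_{\mathbf a}}\,\norm{A_{\mathbf a}^\dagger\phi}\,\norm{B_{\mathbf a}\psi}
\le\max_{\mathbf a}\norm{W_{\mathbf a}} .
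\]
This proves the case $r=1$. Now apply that case to $W^{\otimes r}$. The norm, the maximum and the expectation all factor over the $r$ coordinates.
\end{proof}

The game $e^{\lambda S}$, with operators $e^{\lambda S^z_a}$, pays $e^{\lambda\sigma(z,v,a)}$ for a common answer $a$. For small $\lambda$, a disagreement costs far more than a good answer can gain.

\begin{prop}\label{prop:mgf}
With the parameters \eqref{eq:params}, $\omega\big((e^{\lambda S})^{\otimes r}\big)\le e^{r\lambda(\beta+\delta)}$ for every $r$.
\end{prop}

\begin{proof}
We have $\lambda\ell=\delta/3<1$. Expanding the exponentials gives
\[
\Big\|e^{\lambda S^{z_1}_{a_1}}\cdots e^{\lambda S^{z_\ell}_{a_\ell}}-\id-\lambda\sum_jS^{z_j}_{a_j}\Big\|\le e^{\lambda\ell}-1-\lambda\ell\le(\lambda\ell)^2 .
\]
The operator $\id+\lambda\sum_jS^{z_j}_{a_j}$ is positive, so its norm is its largest eigenvalue. With $F_z(u)=\max_a\bra uS^z_a\ket u$, this shows
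\begin{equation}\label{eq:taylor}
\max_{a_1,\dots,a_\ell}\big\|e^{\lambda S^{z_1}_{a_1}}\cdots e^{\lambda S^{z_\ell}_{a_\ell}}\big\|\le1+\lambda\max_{\norm u=1}\sum_jF_{z_j}(u)+\lambda\ell\,\frac\delta3 .
\end{equation}
On the unit sphere, $F_z$ is $2$-Lipschitz, takes values in $[-1,1]$, and has $\E_zF_z(u)\le\beta$. Take a $\delta/6$-net with $M\le(13/\delta)^{2k}$ points. By Hoeffding's lemma, the expected maximum over the net of $\frac1\ell\sum_j(F_{z_j}(u)-\E_zF_z(u))$ is at most $\sqrt{2\ln M/\ell}\le\delta/3$. Passing from the net to the sphere costs another $\delta/3$. Hence the expectation of \eqref{eq:taylor} is at most $1+\lambda\ell(\beta+\delta)\le e^{\lambda\ell(\beta+\delta)}$, and Lemma~\ref{lem:product} applies.
\end{proof}

For $r$ parallel rounds, let $\Pi^{\mathbf z}_{\mathbf a}$ project onto those outcomes of $V_0$ for which $\Gamma_r\ge r(\beta+2\delta)$. Then $\Pi^{\mathbf z}_{\mathbf a}\preceq e^{-r\lambda(\beta+2\delta)}\bigotimes_ie^{\lambda S^{z_i}_{a_i}}$, so the acceptance game $\Pi$ satisfies
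\begin{equation}\label{eq:accept}
\omega(\Pi)\le e^{-\kappa r}.
\end{equation}

As usual, an attack involves Alice, on the side of $V_0$, and Bob, on the side of $V_1$. After intercepting the challenges they have time for one simultaneous exchange of messages.

\begin{cor}\label{cor:plain}
Run $r$ rounds of \QPV{} in parallel, for an admissible triple. Attackers who pre-share a state of Schmidt rank $D$ are accepted with probability at most $De^{-\kappa r}$, even with unlimited quantum messages.
\end{cor}

\begin{proof}
We follow \cite{BK11,TFKW13}. Suppose first that Bob's register is in a product state with the rest. His operation then just prepares a state $\rho^{\mathbf z}$, part of which goes to Alice. Alice's operation does not depend on $\mathbf z$. Two players can therefore share her output and $\bigotimes_{\mathbf z}\rho^{\mathbf z}$ before $\mathbf z$ is chosen, and \eqref{eq:accept} applies. A pure state of Schmidt rank $D$ is at most $D$ times the mixture of its Schmidt components in the operator order, which gives the general case.
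\end{proof}

\subsection{Exact loss-tolerance of \QPV}

We now identify the admissible triples. For qubits, every other triple is insecure under any test.

\begin{prop}\label{prop:dichotomy}
For $k=2$, a triple is admissible if and only if no intercept-and-measure attack reproduces the honest distribution of $(z,v,a)$.
\end{prop}

\begin{proof}
If such an attack exists, then $\alpha\le\beta$ for every score. Conversely, for a unit vector $u$ and a map $\tau:[m]\to\mathcal A$, let $P_{u,\tau}(z,v,a)=\frac1m|\braket{v_z}u|^2\,\mathbf 1[a=\tau(z)]$. The convex hull of these distributions is compact, and $\beta$ is the largest expected score on it. If the triple is not admissible, the separating hyperplane theorem shows that the honest distribution equals some mixture $\sum_ip_iP_{u_i,\tau_i}$.

The honest distribution is unchanged when both $v$ and $a$ are flipped, with $\perp$ fixed. It therefore also equals $\sum_ip_i\frac12(P_{u_i,\tau_i}+P_{u_i^\perp,\bar\tau_i})$, where $\bar\tau_i$ is the flipped map. Attackers realize this by drawing $i$, measuring in the basis $\{u_i,u_i^\perp\}$, and answering $\tau_i(z)$ or $\bar\tau_i(z)$ according to the outcome.
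\end{proof}

Explicit thresholds follow from the score that gives $1-\theta$ to a correct answer, $-\theta$ to a wrong one and $0$ to $\perp$, where $\theta\in[0,1]$. For this score,
\begin{equation}\label{eq:theta}
\alpha=\eta(1-\perr-\theta),\qquad \beta=\max_u\E_z\Big(\max_v|\braket{v_z}u|^2-\theta\Big)_+ .
\end{equation}
Optimizations of this kind, including the curve $\eta/4$ and the attack in Proposition~\ref{prop:haar}, are known from loss-tolerant steering \cite{Ben12,SGUB23}. We include the short derivations.

For $k=2$, let $\pm\vec n_z$ be the Bloch vectors of basis $z$. For $0\le j\le m$ define
\[
g_j=\frac1m\max_{|J|=j}\ \max_{\text{signs}}\Big\|\sum_{z\in J}\pm\vec n_z\Big\| ,
\]
and let $g$ be the least concave function on $[0,1]$ with $g(j/m)\ge g_j$ for all $j$.

\begin{prop}\label{prop:curve}
Let $k=2$. If $\eta(1-2\perr)>g(\eta)$, the triple is admissible. Otherwise an intercept-and-measure attack reproduces the honest rates of correct, wrong and lost rounds. For $m$ distinct bases, $g(\eta)<\eta$ whenever $\eta>1/m$.
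\end{prop}

\begin{proof}
Since $0\le g_{j+1}-g_j\le1/m$, the function $g$ has a supporting line at $\eta$ with slope $t\in[0,1]$. Take $\theta=(1+t)/2$. As $\max_v|\braket{v_z}u|^2=(1+|\vec n_z\cdot\vec u|)/2$, equation \eqref{eq:theta} becomes
\[
2\alpha=\eta(1-2\perr)-t\eta,\qquad 2\beta=\max_j\,(g_j-tj/m)\le g(\eta)-t\eta .
\]
This proves the first claim.

For the second, measure along a signed sum that attains $g_j$, and answer according to the signs when $z\in J$. The response rate is $j/m$, and correct answers exceed wrong ones by $g_j$. A mixture of these attacks attains $(\eta,g(\eta))$. Flipping answers with a shared coin then lowers the excess to $\eta(1-2\perr)$.

Finally, distinct bases have $g_j<j/m$ for all $j\ge2$, and a mixture with response rate above $1/m$ must use such a $j$.
\end{proof}

This determines the security region defined in \cite{ES23} for every set of qubit bases, and proves the threshold $1/m$ for every $m$. For two or three mutually unbiased bases, $g_j=\sqrt j/m$.

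We say that a sequence of lists $\mathcal B$ \emph{equidistributes} if a uniformly chosen basis from the list, viewed as a set of projectors, converges in distribution to a Haar-random one. The qubit bases of \cite{ES23} form a regular grid in the cosine of the polar angle and in the azimuth. They equidistribute when both grid sizes grow. In any dimension, independent Haar samples equidistribute almost surely.

\begin{prop}\label{prop:haar}
Let $p_k(\eta)=(1-\frac1k)(\eta/k)^{1/(k-1)}$, so that $p_2(\eta)=\eta/4$.
\begin{enumerate}
\item If $\perr<p_k(\eta)$, all but finitely many lists in an equidistributing sequence give admissible triples.
\item If $\perr\ge p_k(\eta)$ and $\eta\le k2^{1-k}$, an intercept-and-measure attack reproduces the honest distribution for every $\mathcal B$. For $k=2$ the condition on $\eta$ always holds.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\gamma=(\eta/k)^{1/(k-1)}$ and $\theta=1-\gamma$. The squared overlap $X$ between a fixed and a Haar-random unit vector satisfies $\Pr[X>t]=(1-t)^{k-1}$.

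The integrand in \eqref{eq:theta} is Lipschitz in the basis and in $u$, so its average converges uniformly in $u$. The limit is at most $k\,\E(X-\theta)_+=\gamma^k=\gamma\eta/k$. Hence $\liminf(\alpha-\beta)\ge\eta(p_k(\eta)-\perr)$, which proves item 1.

For item 2, measure the POVM $k\ketbra uu\,du$. Answer $a$ if $|\braket{a_z}u|^2>1-\gamma$, and $\perp$ if there is no such $a$. Since $\gamma\le\frac12$, at most one $a$ qualifies. The resulting POVM element for $a$ has trace $k\gamma^{k-1}=\eta$ and commutes with every unitary that fixes $\ket{a_z}$. It therefore equals
\[
\eta\Big((1-p)\ketbra{a_z}{a_z}+\frac{p}{k-1}\big(\id-\ketbra{a_z}{a_z}\big)\Big),\qquad p=\E[1-X\mid X>1-\gamma]=p_k(\eta).
\]
This is the honest measurement with error rate $p_k(\eta)$. Larger error rates are obtained by adding noise with shared randomness.
\end{proof}

For example, $p_4(10^{-3})>4.7\%$, and $p_k(\eta)\ge1/8$ whenever $k\ge\max\{2,1+\log(1/\eta)\}$.

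\section{The \QPVf{} protocol and its security under entangled attackers}

\begin{definition}
Let $f:\{0,1\}^n\times\{0,1\}^n\to[m]$ be public. A round of \QPVf{} is a round of \QPV{} in which $z=f(x,y)$ for uniform $x,y$. Instead of $z$, the prover receives $x$ from $V_0$ and $y$ from $V_1$. These strings travel at the speed of light and arrive together. The photon may be sent earlier and at any speed.
\end{definition}

\begin{definition}\label{def:strategy}
A \emph{$q$-qubit strategy} is any mixture of attacks of the following form.
\begin{enumerate}
\item When $x$ and $y$ are intercepted, $V_0$, Alice and Bob share an arbitrary state $\varphi$ on $VAB$, independent of $x,y$. The registers $A=A_{\rm k}A_{\rm c}$ and $B=B_{\rm k}B_{\rm c}$ have $q$ qubits each.
\item Alice applies an instrument with Kraus operators $\{K^x_j\}_j$ on $A$, and Bob one with Kraus operators $\{L^y_{j'}\}_{j'}$ on $B$. The outcome sets are finite but arbitrarily large.
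\item Alice sends $(x,j,A_{\rm c})$ and Bob sends $(y,j',B_{\rm c})$.
\item They obtain their answers from POVMs on $A_{\rm k}B_{\rm c}$ and $B_{\rm k}A_{\rm c}$, which may depend on $x,y,j,j'$.
\end{enumerate}
\end{definition}

The model of \cite{BCS22,ES23} is the case of a single unitary Kraus operator. Arbitrary channels on $A$ and $B$ are included, since the attackers can ignore the Kraus index. Allowing unbounded outcome sets has the following consequence.

\begin{lemma}\label{lem:model}
Suppose the attackers begin a round with a mixture of pure states of Schmidt rank at most $2^{q_E}$, and send each other at most $q_C$ qubits during the round. Whatever their local memory and classical communication, their attack is equivalent to a $q$-qubit strategy with $q=q_E+q_C+\lceil\log\dim V\rceil$.
\end{lemma}

\begin{proof}
Replace the quantum messages by teleportation, which raises the Schmidt rank to at most $2^{q_E+q_C}$. Refine each local operation into single Kraus operators. Condition on all classical data produced before $x$ and $y$ arrive. The state is then obtained from the initial one by applying one linear map on each attacker's side, so each attacker's marginal has rank at most $2^q$. Take $A$ and $B$ to contain these supports. Each subsequent Kraus operator $K$ is an isometry composed with $(K^\dagger K)^{1/2}$, and the latter acts on $q$ qubits. All remaining messages are classical, so the isometries can be absorbed into the final POVMs.
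\end{proof}

\subsection{Security of \QPVf}

Fix a game with $0\preceq W^z_a\preceq\id$ and value $\omega=\omega(W)$, and let $f$ take values in its question set. The \emph{payoff} of a strategy is the expectation of $\sum_aW^{f(x,y)}_a\otimes A_a\otimes B_a$, where $A_a,B_a$ are the final POVMs. We will show that the payoff barely exceeds $\omega$.

For a vector $w$ on $VAB$, not necessarily normalized, define
\[
h_z(w)=\max_{\{A_a\},\{B_a\}}\bra w\Big(\sum_aW^z_a\otimes A_a\otimes B_a-\omega\id\Big)\ket w ,
\]
where the POVMs act on $A_{\rm k}B_{\rm c}$ and $B_{\rm k}A_{\rm c}$. This function is homogeneous of degree two. The operator in brackets has spectrum in $[-\omega,1-\omega]$. Together with the definition of $\omega$, this gives
\begin{gather}
-\omega\norm w^2\le h_z(w)\le(1-\omega)\norm w^2,\qquad \E_zh_z(w)\le0,\label{eq:h1}\\
|h_z(w)-h_z(w')|\le\norm{w-w'}\,(\norm w+\norm{w'}).\label{eq:h2}
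\end{gather}
An attack as in Definition~\ref{def:strategy} satisfies
\begin{equation}\label{eq:payoff}
\text{payoff}-\omega\le\E_{x,y}\sum_{j,j'}h_{f(x,y)}\big((K^x_j\otimes L^y_{j'})\varphi\big).
\end{equation}

As in \cite{BFSS13,BCS22}, we want to describe the first stage of the attack with too few bits to correlate with a random $f$. The instruments have unboundedly many parameters, so we will keep one rescaled Kraus operator from each. The resulting vectors can have squared norm of order $2^q$, which spoils a direct concentration bound. However, long vectors need only a coarse description of the operators, and the two effects cancel.

Put $N=2^n$, $d=2^q$ and $\varepsilon=4(d^2/N)^{1/4}$. In the next two lemmas we assume $\varepsilon\le1/4$ and $\dim V\le d$. Let $I$ be the largest integer with $4^I\le4d$, so that $\sum_{i=0}^I4^i\le6d$. For a unit vector $\varphi$, let
\[
\mathcal K_\varphi=\{K\text{ on }A:\ \norm K_F^2\le2d,\ \norm{K\varphi}^2\le2\},
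\]
and define $\mathcal L_\varphi$ on $B$ in the same way. The following rounding is a greedy low-rank decomposition in the style of Frieze and Kannan \cite{FK99}.

\begin{lemma}\label{lem:round}
Fix $\varphi$. There is an alphabet of at most $e^{9d}$ symbols, including a separator $\#$, with the following property. To every $K\in\mathcal K_\varphi$ and $0\le i\le I$ one can assign a word $c_i(K)$ and an operator $K^{(i)}\in\mathcal K_\varphi$ such that
\begin{enumerate}
\item[(a)] $c_i(K)$ ends with its $(I-i+1)$-th separator and determines $K^{(i')}$ for all $i'\ge i$;
\item[(b)] $\norm{K-K^{(i)}}\le\varepsilon2^i/3$;
\item[(c)] $\sum_{i=0}^I4^i\,|c_i(K)|\le400d/\varepsilon^2$, where $|\cdot|$ is the length of a word.
\end{enumerate}
The same holds for $\mathcal L_\varphi$.
\end{lemma}

\begin{proof}
Fix a $1/4$-net of the unit sphere of $\mathbb C^d$. The symbols are $\#$ and the pairs of net vectors, so there are at most $9^{4d}+1\le e^{9d}$ of them. For every matrix $R$, rounding its top singular vectors gives net vectors $u,u'$ with $\mathrm{Re}\bra uR\ket{u'}\ge\norm R/2$. Fix a rule for choosing them.

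Start with $R=K$ and run the stages $i=I,I-1,\dots,0$, with $\theta_i=\varepsilon2^i/6$. In stage $i$, as long as $\norm R>\theta_i$, write down $(u,u')$ and replace $R$ by $R-\frac{\theta_i}2\ketbra u{u'}$. Once $\norm R\le\theta_i$, write $\#$ and end the stage. Each replacement changes $\norm R_F^2$ by
\[
-\theta_i\,\mathrm{Re}\bra uR\ket{u'}+\theta_i^2/4\le-\theta_i^2/4 .
\]
If stage $i$ has $t_i$ replacements, then $\sum_it_i\theta_i^2/4\le2d$, that is, $\sum_i4^it_i\le288d/\varepsilon^2$.

Let $c_i(K)$ be the word written up to the end of stage $i$. It determines $K-R$ at that point, so two operators with the same word are within $2\theta_i$ in operator norm. For each word that occurs, choose one member of $\mathcal K_\varphi$ that produces it, and let $K^{(i)}$ be the representative of $c_i(K)$. This gives (b). It also gives (a), because $c_{i'}(K)$ is a prefix of $c_i(K)$ for $i'\ge i$. Finally, $|c_i(K)|=\sum_{i'\ge i}(t_{i'}+1)$, so
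\[
\sum_i4^i|c_i(K)|\le\frac43\sum_{i}4^{i}(t_{i}+1)\le\frac{384d}{\varepsilon^2}+8d\le\frac{400d}{\varepsilon^2}.\qedhere
\]
\end{proof}

Fix an $\varepsilon$-net $\mathcal N$ of the unit vectors on $VAB$, with $|\mathcal N|\le(3/\varepsilon)^{2d^3}$. Up to relabeling qubits, there are $(q+1)^2\le d^2$ ways to split $A$ and $B$ into kept and communicated parts.

\begin{lemma}\label{lem:random}
With probability at least $1-e^{-N}$, a uniformly random $f$ has the following property. For every split, every $\varphi\in\mathcal N$, and all families $K^x\in\mathcal K_\varphi$ and $L^y\in\mathcal L_\varphi$, the vectors $w_{xy}=(K^x\otimes L^y)\varphi$ satisfy
\begin{equation}\label{eq:random}
\E_{x,y}\,h_{f(x,y)}(w_{xy})\le17\varepsilon\,\E_{x,y}\big(1+2\norm{w_{xy}}^2\big)+29\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Levels.} Put $w^{(i)}_{xy}=\big((K^x)^{(i)}\otimes(L^y)^{(i)}\big)\varphi$. Replace the two factors one at a time. Lemma~\ref{lem:round}(b) and the bounds $\norm{L^y\varphi},\norm{(K^x)^{(i)}\varphi}\le\sqrt2$ give
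\begin{equation}\label{eq:approx}
\norm{w_{xy}-w^{(i)}_{xy}}\le2\sqrt2\,\varepsilon2^i/3\le\varepsilon2^i .
\end{equation}
Define the \emph{level} of $(x,y)$ as the largest $i\in\{1,\dots,I\}$ with $\norm{w^{(i)}_{xy}}\ge2^i$, or as $0$ if there is none. Let $P_i$ be the set of pairs of level $i$.

Let $(x,y)\in P_i$. Then $\norm{w_{xy}}\le(1+\varepsilon)2^{i+1}$. For $i<I$ this follows from \eqref{eq:approx} at $i+1$. For $i=I$ it follows from $\norm{w_{xy}}\le\norm{K^x}\norm{L^y\varphi}\le2\sqrt d<2^{I+1}$. If $i\ge1$, we also have $\norm{w_{xy}}\ge(1-\varepsilon)2^i$. As $\varepsilon\le1/4$, we obtain
\begin{equation}\label{eq:level}
\norm{w_{xy}},\ \norm{w^{(i)}_{xy}}\le3\cdot2^i,\qquad 4^i\le1+2\norm{w_{xy}}^2 .
\end{equation}
By \eqref{eq:h2}, it follows that for every $z$,
\begin{equation}\label{eq:hclose}
h_z(w_{xy})\le h_z(w^{(i)}_{xy})+6\varepsilon4^i .
\end{equation}

\emph{Concentration.} Let $C_i$ be the concatenation of the $2N$ words $c_i(K^x)$ and $c_i(L^y)$. Fix the split, $\varphi$, $i$, and a possible value of $C_i$. By Lemma~\ref{lem:round}(a), these data determine $P_i$ and the vectors $w^{(i)}_{xy}$, without reference to $f$. The variables $X_{xy}=h_{f(x,y)}(w^{(i)}_{xy})$, for $(x,y)\in P_i$, are therefore independent. By \eqref{eq:h1} and \eqref{eq:level}, each has mean at most $0$ and lies in an interval of length $9\cdot4^i$. Hoeffding's lemma gives $\E\exp(\varepsilon X_{xy}/4^i)\le e^{11\varepsilon^2}$. By Markov's inequality,
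\begin{equation}\label{eq:tail}
\sum_{(x,y)\in P_i}X_{xy}\le11\varepsilon4^i|P_i|+\frac{4^i\tau}{\varepsilon}
\end{equation}
except with probability $e^{-\tau}$. We take $\tau=9d|C_i|+3d^3/\varepsilon+N$.

\emph{Union bound.} The possible words $C_i$ all contain the same number of separators and end with one, so they are prefix-free. Kraft's inequality gives $\sum_{C_i}e^{-9d|C_i|}\le1$. Since $I+1\le2d$, the number of choices of the split, $\varphi$ and $i$ is at most $2d^3(3/\varepsilon)^{2d^3}\le e^{3d^3/\varepsilon}$. So all the inequalities \eqref{eq:tail} hold together, except with probability $e^{-N}$.

\emph{Summation.} In that event, combine \eqref{eq:tail} with \eqref{eq:hclose}, sum over $i$ and divide by $N^2$. The terms $17\varepsilon4^i|P_i|$ give at most the first term of \eqref{eq:random}, by \eqref{eq:level}. By Lemma~\ref{lem:round}(c), $\sum_i4^i|C_i|\le800Nd/\varepsilon^2$. The remaining terms are thus at most
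\[
\frac{7200\,d^2}{\varepsilon^3N}+\frac{18\,d^4}{\varepsilon^2N^2}+\frac{6d}{\varepsilon N}\le29\varepsilon ,
\]
where we used $d^2/N=\varepsilon^4/256$.
\end{proof}

\begin{theorem}\label{thm:lift}
Let $W$ be a game with $0\preceq W^z_a\preceq\id$, and let $q\ge\log\dim V$. With probability at least $1-e^{-2^n}$ over a uniformly random $f$, every $q$-qubit strategy has payoff at most
\[
\omega(W)+2^{\,9-(n-2q)/4}.
\]
\end{theorem}

\begin{proof}
The error term equals $128\varepsilon$, so we may assume $\varepsilon\le1/4$. Let $f$ be as in Lemma~\ref{lem:random}. By linearity it suffices to treat a single attack with a pure state $\varphi$. Replacing $\varphi$ by a nearest point of $\mathcal N$ changes the payoff by at most $\varepsilon$, because the trace distance of pure states is at most their Euclidean distance. So let $\varphi\in\mathcal N$.

For each $x$, the numbers
\[
p^x_j=\tfrac12\big(\norm{K^x_j\varphi}^2+\norm{K^x_j}_F^2/d\big)
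\]
sum to one. Draw $j$ from this distribution and put $K^x=K^x_j/\sqrt{p^x_j}$, which lies in $\mathcal K_\varphi$. Draw $L^y\in\mathcal L_\varphi$ in the same way, with all draws independent. By homogeneity, the left side of \eqref{eq:random} averages to the right side of \eqref{eq:payoff}, and each $\norm{w_{xy}}^2$ averages to $1$. Since \eqref{eq:random} holds for every outcome of the draws, the original payoff is at most $\omega+\varepsilon+51\varepsilon+29\varepsilon\le\omega+128\varepsilon$.
\end{proof}

\subsection{Sequential and parallel repetition of \QPVf}

In sequential repetition the attackers may adapt and may renew their entanglement. We assume only that in each round, conditioned on the classical record of the earlier rounds, they use a $q$-qubit strategy. This is our main theorem.

\begin{theorem}\label{thm:seq}
Let $(\mathcal B,\eta,\perr)$ be admissible, let $\delta$ and $\kappa$ be as in \eqref{eq:params}, and let
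\[
\log k\le q\le\frac n2-2\log\frac1\kappa-22 .
\]
With probability at least $1-e^{-2^n}$ over $f$, the following holds for every $r$. After $r$ sequential rounds of \QPVf, the honest prover is accepted with probability at least $1-e^{-r\delta^2/2}$, and attackers using $q$-qubit strategies are accepted with probability at most $e^{-\kappa r/2}$.
\end{theorem}

\begin{proof}
The honest statistics of a general score depend on the distribution of $f(x,y)$, so we fix a convenient normalization. For each $z$, subtract from $\sigma(z,\cdot,\cdot)$ its honest conditional mean, and halve the result. This halves $\alpha-\beta$ and keeps the values in $[-1,1]$. Here and below, the score defining \eqref{eq:params} is taken to have the same honest mean for every $z$, as the scores in \eqref{eq:theta} already do. Completeness then follows from Hoeffding's inequality for every $f$.

For soundness, let $Y_i=e^{\lambda\sigma(z_i,v_i,a_i)}$, with $Y_i=0$ if round $i$ is aborted. Apply Theorem~\ref{thm:lift} to the game $e^{-\lambda}e^{\lambda S}$. Its error term $\Delta$ is at most $\kappa/4$ by the assumption on $q$. By Proposition~\ref{prop:mgf}, conditioned on any record of the earlier rounds,
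\[
\E Y_i\le e^{\lambda(\beta+\delta)}+e^\lambda\Delta\le e^{\lambda(\beta+\delta)}(1+2\Delta)\le e^{\lambda(\beta+\delta)+\kappa/2},
\]
where we used $\beta\ge-1$ and $e^{2\lambda}\le2$. Hence $\E\prod_iY_i\le e^{r\lambda(\beta+\delta)+r\kappa/2}$. Acceptance requires $\prod_iY_i\ge e^{r\lambda(\beta+2\delta)}$. Markov's inequality and $\kappa=\lambda\delta$ finish the proof.
\end{proof}

By Lemma~\ref{lem:model}, breaking the protocol requires $q_E+q_C\ge n/2-O(1)$, where the constant depends only on $k$ and $\delta$. For attackers who communicate classically, this is a linear lower bound on the logarithm of the Schmidt rank alone. The attacks of Propositions~\ref{prop:dichotomy} and~\ref{prop:haar} reproduce the honest behavior for each $z$, and hence for every $f$. So for qubits, admissibility is necessary as well as sufficient.

In the \emph{single-execution} protocol, $V_0$ sends $r$ photons at once, and one pair $(x,y)$ selects all their bases through a function $f$ with values in $[m]^r$. The test and its completeness are unchanged.

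\begin{theorem}\label{thm:par}
Let $(\mathcal B,\eta,\perr)$ be admissible and $q\ge r\log k$. With probability at least $1-e^{-2^n}$ over $f$, every $q$-qubit strategy for the single-execution protocol is accepted with probability at most
\[
e^{-\kappa r}+2^{\,9-(n-2q)/4}.
\]
\end{theorem}

\begin{proof}
The acceptance probability is the payoff in the game $\Pi$. Combine \eqref{eq:accept} with Theorem~\ref{thm:lift}.
\end{proof}

\section{Application to an explicit function}

A random $f$ has an exponentially large table. For an efficient function we count gates instead, following \cite{ACCM25,MV26}.

\begin{definition}
A \emph{$b$-bit strategy} is defined as in Definition~\ref{def:strategy}, with two changes. The registers $A$ and $B$ may have any finite dimension. Each attacker has a list of at most $2^b$ contractions, fixed before the inputs arrive, and for each input uses some of them as the Kraus operators.
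\end{definition}

The entanglement and the quantum messages are now unlimited. Suppose that, in step 2, each attacker applies at most $G$ operations to $Q\ge2$ qubits. Each operation is a single-qubit measurement or a gate from a fixed finite set of one- and two-qubit gates, chosen adaptively by any classical computation. Once the classical randomness is fixed, a Kraus operator is specified by the sequence of operations and outcomes. This is a $b$-bit strategy with $b=O(G\log Q)$.

\begin{lemma}\label{lem:ip}
Let $W$ be a game with $0\preceq W^z_a\preceq\id$ whose question set is the field $\mathbb F_M$, where $\log M$ is an integer dividing $n$. Let $f(x,y)=\sum_ix_iy_i$ for $x,y\in\mathbb F_M^{n/\log M}$. Every $b$-bit strategy has payoff at most $\omega(W)+2^b\sqrt{M/N}$.
\end{lemma}

\begin{proof}
Let $\{K_j\}$ and $\{L_{j'}\}$ be the lists, and put $w_{jj'}=(K_j\otimes L_{j'})\varphi$. The inputs on which both $K_j$ and $L_{j'}$ are used form a rectangle $R_{jj'}$, of density $\pi_{jj'}$, say. We have $\sum\pi_{jj'}\norm{w_{jj'}}^2=1$ and $\sum\norm{w_{jj'}}^2\le4^b$.

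Expand $z\mapsto h_z(w_{jj'})$ in the additive characters $\chi$ of $\mathbb F_M$. By \eqref{eq:h1} and Parseval's identity, the constant coefficient is at most $0$, and the absolute values of all coefficients sum to at most $\sqrt M\norm{w_{jj'}}^2$. For nontrivial $\chi$, the matrix $(\chi(f(x,y)))_{x,y}$ has orthogonal rows and norm $\sqrt N$. This gives Lindsey's bound $|\E_{x,y}\mathbf 1_{R_{jj'}}\chi(f(x,y))|\le\sqrt{\pi_{jj'}/N}$. By \eqref{eq:payoff} and Cauchy--Schwarz,
\[
\text{payoff}-\omega\le\sqrt{M/N}\sum_{j,j'}\sqrt{\pi_{jj'}}\,\norm{w_{jj'}}^2\le2^b\sqrt{M/N}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:ip}
Let $(\mathcal B,\eta,\perr)$ be admissible, with $m$ a power of two, and let $f$ be the inner product of Lemma~\ref{lem:ip}.
\begin{enumerate}
\item Let $M=m$ and $b\le\frac12(n-\log m)-\log\frac1\kappa-2$. Attackers who use $b$-bit strategies in $r$ sequential rounds are accepted with probability at most $e^{-\kappa r/2}$.
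\item Let $M=m^r$. A $b$-bit strategy for the single-execution protocol is accepted with probability at most $e^{-\kappa r}+2^{\,b-(n-r\log m)/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Use Lemma~\ref{lem:ip} in place of Theorem~\ref{thm:lift} in the proofs of Theorems~\ref{thm:seq} and~\ref{thm:par}. In item 1, the assumption on $b$ gives $\Delta\le\kappa/4$.
\end{proof}

Thus, at any $\eta>0$ and $\perr<\eta/4$, there is an efficient single-qubit protocol that attackers with polynomially many qubits can break only with $\Omega(n/\log n)$ gates and measurements.

\section{Discussion}

For any set of qubit bases, security against the attackers considered here is decided by an optimization over a single qubit. Neither linear entanglement, unlimited classical communication nor a joint attack on many photons changes the threshold. Within this family of protocols, the tolerance $\eta/4$ can be exceeded only by enlarging the photon's Hilbert space.

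The thresholds are exact, but the finite-size constants are weak. The exponent $\kappa$ is of order $\delta^4/(k\log(1/\delta))$, whereas the sequential analysis of \cite{ES23} is quadratic in its own gap. The additive constant in Theorem~\ref{thm:seq} also exceeds the constant $5$ of \cite{ES23}, which costs $O(\log(k/\delta))$ extra classical bits. We have assumed ideal single-photon preparation by the verifier.

\paragraph{Open questions.}
Can $\kappa$ be made quadratic in $\delta$ for general bases? Can the quantum messages be dropped from the budget $q_E+q_C$? A linear bound on entanglement alone would be optimal in order for $f$-routing, where $2n+2$ EPR pairs suffice for every function if exponentially long quantum messages are allowed \cite{Bog26b}. Our rounding does not reach that regime, because its alphabet grows with the dimension of the messages.

\end{document}
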